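\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\hD}{\widehat D}
\newcommand{\hM}{\widehat M}
\newcommand{\hg}{\widehat g}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\hop}{\vskip .2cm\noindent}

\newtheorem{enonce}{}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{fact}[enonce]{Fact}
\newtheorem{example}[enonce]{Example}

\title{A short proof of Mounoud's description of pseudo-Riemannian cones with a parallel symmetric $2$-tensor.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mounoud described a dense open subset of every complete pseudo-Riemannian manifold whose cone carries a parallel symmetric $2$-tensor, and classified these manifolds when the cone is decomposable. We give short, self-contained proofs of both results. The nilpotent, complex and decomposable normal forms come from a single computation in the algebra generated by the tensor. We also cover the variants in which completeness is replaced by a compactness condition. There, an example shows that one step of the original argument fails, and a volume estimate takes its place.
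\end{abstract}

\section{Introduction.}
The \emph{cone} over a connected pseudo-Riemannian manifold $(M,g)$ is $\hM=\R_+^*\times M$ with the metric $\hg=dr^2+r^2g$. Let $T$ be a parallel symmetric $2$-tensor on $\hM$ which is \emph{non trivial}, that is, not a multiple of $\hg$. Gallot \cite{Ga} related such tensors to the third order Obata equation, which is satisfied by the function $\alpha=T(\partial_r,\partial_r)$. If $g$ is Riemannian and complete, the existence of $T$ forces $M$ to be a quotient of the round sphere (Gallot \cite{Ga}, Tanno \cite{Ta}). Matveev and Mounoud \cite{MM} reached the same conclusion for closed manifolds of any signature. Non compact indefinite manifolds are less rigid, as Alekseevsky, Cort\'es, Galaev and Leistner showed in \cite{ACGL}; see also the survey \cite{Le}.

Write $T=\hg(P\,\cdot,\cdot)$. One may always assume that $P^2=0$, $P^2=-1$ or $P^2=P$ (see section \ref{basic}). In the last case the cone is called \emph{decomposable}. The purpose of this article is to give simpler proofs of the two main results of Mounoud's paper \cite{Mo}. Here they are in abridged form.
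\hop
{\bf Theorem \ref{regular} (Mounoud).}
{\sl Assume that $g$ is complete or that the levels of $\alpha$ are compact. Each component of a certain dense open subset of $M$ is the product of an interval with a manifold $(N,h)$ carrying a parallel symmetric $2$-tensor $S$, and on it
\begin{enumerate}
\item $g=-ds^2+e^{2s}(h-S)+S$ if $P^2=0$;
\item $g=-ds^2+h-\sinh(2s)S$ if $P^2=-1$, the component being then all of $M$;
\item $g=ds^2+\cos^2(s)S+\sin^2(s)(h-S)$ or $g=-ds^2+\cosh^2(s)S+\sinh^2(s)(h-S)$ if $P^2=P$.
\end{enumerate}
Conversely, each of these metrics has a non trivial parallel symmetric $2$-tensor on its cone.}
\hop
{\bf Theorems \ref{flat} and \ref{hyperbolic} (Mounoud).}
{\sl Assume that $P^2=P$, and that $g$ is complete or $\alpha$ is proper. Then $g$ has constant curvature $1$, or the universal cover of $M$ is a warped product whose base is a negative definite hyperbolic space of dimension at least $1$.}
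\hop
The third point of Theorem \ref{regular}, the case $S=0$ of its first point, and a version of Theorems \ref{flat} and \ref{hyperbolic} on a dense open set go back to \cite{ACGL}. Cones with a parallel vector field are treated globally in \cite{Le}. For the full statements we know of no proof other than that of \cite{Mo}.

In \cite{Mo}, Theorem \ref{regular} is obtained by solving, case by case, a coupled differential system for the tensors induced on the levels of $\alpha$. The converse needs matrix normal forms and a second system. We observe instead that the four metrics are one and the same: the cone is
$$\ell(dw^2)+h(w\,\cdot,w\,\cdot),$$
where the ``radius'' $w$ varies in the $2$-dimensional algebra $\cA=\R[P]$ and $\ell$ is a linear form on $\cA$. The direct statement then amounts to noticing that certain vector fields are parallel along the gradient lines of $\alpha$. The converse is the usual formula for the connection of a cone, with $w$ in place of $r$.

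The classification in \cite{Mo} uses Morse theory on the leaves of a foliation, a global splitting theorem of Ponge and Reckziegel \cite{PR}, and a discussion of geodesics according to their causal type. We read the warped product, its holonomy and its completeness from the flows of a parallel frame. Apart from textbook formulas, the only result we quote is the \emph{local} de Rham--Wu decomposition. When $\alpha$ is proper, the original proof also relies on \cite[Proposition 4.4]{Mo}, which does not hold as stated (Example \ref{misner}). We replace it by Lemma \ref{ends}.

Several ingredients are borrowed. Viewing a metric with a parallel self-adjoint endomorphism as a metric over an algebra is an old idea; see Kru\v ckovi\v c and Solodovnikov \cite{KS} and Boubel \cite{Bo}. The geodesic gradient field of section \ref{sec-regular} is used in \cite{ACGL,Mo,Le}, and Lemma \ref{geod} condenses the computation of cone geodesics made in \cite{ACGL,Le}. Obtaining flatness from a zero of a homothetic vector field is Gallot's idea \cite{Ga}. The product model (\ref{product}) appears, on a dense open set, in \cite{ACGL}.

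\section{Cones and their parallel symmetric $2$-tensors.}
\subsection{Connection and geodesics.}
We identify $M$ with the hypersurface $\{r=1\}$ and put $E=r\partial_r$. The Levi-Civita connections of $g$ and $\hg$ are $D$ and $\hD$. The warped product formulas \cite[Chapter 7]{ON} give the following.

\begin{fact}\label{connection}
For vector fields $u,v$ on $M$,
$$\hD_{\partial_r}\partial_r=0,\qquad \hD_{\partial_r}u=\hD_u\partial_r=r^{-1}u,\qquad \hD_uv=D_uv-r\,g(u,v)\partial_r .$$
In particular $\hD E=\mathrm{Id}$. The cone is flat if and only if $g$ has constant curvature $1$.
\end{fact}

\begin{lem}\label{geod}
The metric $g$ is complete if and only if every geodesic $\Gamma:[0,b[\,\to\hM$, with $b<\infty$, along which $r$ is bounded away from $0$, extends beyond $b$.
\end{lem}
{\bf Proof.} Write $\Gamma=(r,\gamma)$. As $(r^2)''=2\hg(\Gamma',\Gamma')$ is constant, $r^2$ is a polynomial. By Fact \ref{connection}, $r^2\gamma'$ is parallel along $\gamma$, so $\gamma(t)=c(\int_0^tr^{-2})$ for a geodesic $c$ of $M$. If $g$ is complete, these formulas extend $\Gamma$.

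Conversely, let $c$ be a geodesic of $M$, let $\kappa=g(c',c')$, and fix $\delta>0$ with $|\kappa|\delta^2<1$. The geodesic of the cone with initial velocity $c'(t_0)$ has $r^2=1+\kappa t^2$, so it exists on $[0,\delta]$. Hence $c$ is defined up to $t_0+\int_0^\delta(1+\kappa t^2)^{-1}dt$. This increment does not depend on $t_0$, so $c$ is complete. $\Box$

\subsection{The algebra generated by the tensor.}\label{basic}
Let $T=\hg(P\,\cdot,\cdot)$ be parallel, symmetric and non trivial. The elements of the commutative algebra $\cA=\R[P]$ are parallel and self-adjoint. If $\cA$ has no non zero element of square zero, it is a product of copies of $\R$ and $\C$, so it contains a non trivial idempotent or is equal to $\C$. After replacing $P$ by an element of $\cA$, we therefore assume from now on that the minimal polynomial $\mu$ of $P$ is $t^2$, $t^2+1$ or $t^2-t$. Then $\dim\cA=2$. We set
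$$Q=1-P,\qquad Y=PE,\qquad A=\hg(Y,E)=r^2\alpha,\qquad X=Y-\alpha E .$$

\begin{lem}\label{gradient}
We have $\hD(aE)=a$ for all $a\in\cA$. The gradient of $A$ is $2Y$ and its Hessian is $2T$. The function $\alpha$ does not depend on $r$, its levels have empty interior, and on $M$
$$\grad\alpha=2X,\qquad g(X,X)=-\mu(\alpha).$$
\end{lem}
{\bf Proof.} The first two assertions follow from $\hD E=\mathrm{Id}$ and $\hD P=0$. In particular $E\cdot A=2A$, so $\alpha$ does not depend on $r$. On $M$, the field $X$ is the tangential part of $Y$, and $g(X,X)=\hg(P^2E,E)-\alpha^2=-\mu(\alpha)$. If $\alpha$ is equal to a constant $c$ on an open set, then $PE=cE$ on the cone over that set. Differentiating gives $P=c$, which is excluded. $\Box$
\hop
The \emph{regular locus} is the set $\{\mu(\alpha)\neq0\}\subset M$. It is open and dense. There, the plane $\cA E=\mathrm{span}(E,X)$ is non degenerate and $\cA$-invariant. So is its orthogonal complement $H$, which is the tangent space to the level of $\alpha$ in $M$.

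\section{The regular locus.}\label{sec-regular}
Let $U$ be a component of the regular locus. If $\alpha<0$ on $U$, we replace $T$ by $-T$ when $P^2=0$, and by $\hg-T$ when $P^2=P$. We are then in one of the four cases of the following table, which corrects a few misprints of \cite{Mo}.
{\small
$$\begin{array}{c|l|c|c|l|l}
 & & J & f(s) & g & S_s\\ \hline
1 & P^2=0,\ \alpha>0 & \R & e^{2s} & -ds^2+e^{2s}(h-S)+S & e^{2s}S\\
2 & P^2=-1 & \R & \sinh 2s & -ds^2+h-\sinh(2s)S & S+\sinh(2s)h\\
3 & P^2=P,\ 0<\alpha<1 & ]0,\frac\pi2[ & \cos^2s & ds^2+\cos^2(s)S+\sin^2(s)(h-S) & \cos^2(s)S\\
4 & P^2=P,\ \alpha>1 & \R_+^* & \cosh^2s & -ds^2+\cosh^2(s)S+\sinh^2(s)(h-S) & \cosh^2(s)S
\end{array}$$}%
We call $M$ \emph{non extendable} if it is not isometric to a proper open subset of a connected pseudo-Riemannian manifold.

\begin{thm}\label{regular}
Assume that $g$ is complete or that the levels of $\alpha$ are compact. There are an open interval $I\subset J$, a pseudo-Riemannian manifold $(N,h)$ and a parallel symmetric tensor $S=h(\widetilde S\,\cdot,\cdot)$ on $N$ with $\mu(\widetilde S)=0$, such that $U=I\times N$, $\alpha=f(s)$, and $g$ is given by the table. On each slice $\{s\}\times N$, the tensor $T$ induces $S_s$, which is parallel for the induced metric. In case $2$ we have $U=M$. If $g$ is complete, if $\alpha$ is proper, or if $M$ is non extendable, then $I=J$.

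Conversely, for any such $(N,h,S)$ the table defines a pseudo-Riemannian metric on $J\times N$. Its cone has a parallel self-adjoint endomorphism with minimal polynomial $\mu$, whose associated function is $f(s)$.
\end{thm}
{\bf Proof.} The four cases differ only by the choice of a linear form $\ell$ on $\cA$ and of a parametrization $z:J\to\cA$ of a branch of the conic $\ell(z^2)=1$:
{\small
$$\begin{array}{c|c|l|l|l}
 & \ell(P),\ \ell(Q) & z(s) & z^2 & z'^2\\ \hline
1 & 1,\ 0 & e^s-\sinh(s)P & P+e^{2s}Q & -P+e^{2s}Q\\
2 & 0,\ 1 & \cosh(s)-\sinh(s)P & 1-\sinh(2s)P & -1-\sinh(2s)P\\
3 & 1,\ 1 & \cos(s)P+\sin(s)Q & \cos^2(s)P+\sin^2(s)Q & \sin^2(s)P+\cos^2(s)Q\\
4 & 1,\ -1 & \cosh(s)P+\sinh(s)Q & \cosh^2(s)P+\sinh^2(s)Q & \sinh^2(s)P+\cosh^2(s)Q
\end{array}$$}%
Put $\varepsilon=1$ in case $3$ and $\varepsilon=-1$ otherwise. The element $z(s)$ is invertible for $s\in J$, and
\begin{equation}\label{conic}
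\ell(z^2)=1,\qquad \ell(zz')=0,\qquad \ell(z'^2)=\varepsilon,\qquad \ell(Pz^2)=f .
\end{equation}
In particular the bilinear form $\ell(ab)$ on $\cA$ is non degenerate. If $P$ acts on $TN$ as $\widetilde S$, the formulas of the theorem read
\begin{equation}\label{normal}
g=\varepsilon\,ds^2+h(z\,\cdot,z\,\cdot),\qquad S_s=S(z\,\cdot,z\,\cdot).
\end{equation}
From now on we do not distinguish between the cases.
\hop
{\it The normal field.} The map $f$ is a diffeomorphism from $J$ onto a component of $\{\mu\ne0\}\subset\R$, so $\alpha=f(s)$ defines a function $s:U\to J$. On $U$ we have $\hg(aE,E)=\ell(az^2)$ for all $a\in\cA$, because this holds for $a=1$ and $a=P$. Set
$$\xi=z'z^{-1}E .$$
By (\ref{conic}), $\hg(\xi,E)=0$, $\hg(\xi,\xi)=\varepsilon$, and $\xi\cdot\alpha=2\hg(\xi,PE)=2\ell(Pzz')=f'(s)$. Thus $\xi$ is a unit field tangent to $M$ and orthogonal to $H$, with $\xi\cdot s=1$. So $\xi=\varepsilon\grad s$. As a gradient of constant length, it is geodesic.
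\hop
{\it The product.} Note that $U$ is closed in the regular locus, so that
\begin{equation}\label{closed}
\text{a limit in $M$ of points of $U$ along which $s\to b\in J$ belongs to $U$.}
\end{equation}
Suppose that $g$ is complete or that $\alpha$ is proper. A trajectory of $\xi$ which stopped at some $b\in J$ would have a cluster point in $M$ as $s\to b$. By (\ref{closed}) this point would lie in $U$, and the trajectory could be continued. So all trajectories run through the whole of $J$, and the flow identifies $U$ with $J\times N$, where $N$ is a level of $s$.

Suppose only that the levels of $\alpha$ are compact, and let $N$ be a component of a level of $s$. It is compact. The flow of $\xi$, for the times at which it is defined on all of $N$, sweeps out an open tube $I\times N\subset U$. Each slice is connected, compact and open in its level. It is therefore a component of that level, and it generates the same tube. Hence the tubes form a partition of $U$ into open sets, and $U=I\times N$.
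\hop
{\it The metric.} Let $u,v$ be vector fields on $N$, seen on $I\times N$. They commute with $\xi=\partial_s$ and annihilate $s$. By Lemma \ref{gradient},
$$\hD_\xi u=\hD_u\xi=z'z^{-1}u,\qquad\text{that is,}\qquad \hD_\xi(z^{-1}u)=0 .$$
Therefore
$$h(u,v)=\hg(z^{-1}u,z^{-1}v)\qquad\text{and}\qquad S(u,v)=T(z^{-1}u,z^{-1}v)$$
do not depend on $s$. They define a metric and a tensor on $N$, with $\widetilde S=P|_H$, and (\ref{normal}) follows.

The Levi-Civita connection of a slice is the $H$-component of $\hD$. Since $P$ preserves $H$ and $H^\perp$, the endomorphism $\widetilde S$ is parallel for this connection, and so are $S_s$, $h$ and $S$. In particular it is also the Levi-Civita connection of $h$.

In case $2$, $\mu$ has no real root, so $U=M$. Finally, if an endpoint $b$ of $I$ lies in $J$, prolong $I$ past $b$ to an interval $I'\subset J$. Glue $I'\times N$, with the metric (\ref{normal}), to $M$ along $U$. The result is Hausdorff by (\ref{closed}), so $M$ is extendable.
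\hop
{\it The converse.} Let $\cA=\R[t]/(\mu)$, and let the class $P$ of $t$ act on $TN$ as $\widetilde S$. As $z$ is invertible, (\ref{normal}) defines a metric. Put $w=rz(s)\in\cA$. By (\ref{conic}), $\ell(dw^2)=dr^2+\varepsilon r^2ds^2$. So $w$ can be used as a local coordinate instead of $(r,s)$. The tangent space of the cone becomes the $\cA$-module $\cA\oplus TN$, with
$$\hg(a+u,b+v)=\ell(ab)+h(wu,wv).$$
Multiplication by $P$ is self-adjoint, with minimal polynomial $\mu$. Since $E=w$, its associated function is $\ell(Pz^2)=f$.

Define $B(u,v)\in\cA$ by requiring $\ell(aB(u,v))=h(au,v)$ for all $a\in\cA$. The form $B$ is symmetric and $\cA$-bilinear. Let $D^h$ be the Levi-Civita connection of $h$. For constants $a,b\in\cA$ and vector fields $u,v$ on $N$ we imitate Fact \ref{connection} and set
\begin{equation}\label{nabla}
\nabla_ab=0,\qquad \nabla_au=\nabla_ua=aw^{-1}u,\qquad \nabla_uv=D^h_uv-wB(u,v).
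\end{equation}
This connection is torsion free. It is also metric. Indeed
\begin{align*}
\hg(\nabla_au,v)+\hg(u,\nabla_av)&=2h(awu,v)=a\cdot\hg(u,v),\\
\hg(\nabla_ua,v)+\hg(a,\nabla_uv)&=h(awu,v)-\ell(awB(u,v))=0;
\end{align*}
the identity for three fields on $N$ holds because $D^hh=0$ and $D^h\widetilde S=0$; and in the remaining identities every term is zero. Hence $\nabla=\hD$. Each formula in (\ref{nabla}) is $\cA$-linear in the field being differentiated, so $P$ is parallel. $\Box$

\section{The decomposable case.}
In this section $P^2=P$, the rank of $P$ is $k$, and \emph{$g$ is complete or $\alpha$ is proper}. Replacing $T$ by $\hg-T$ exchanges $P$ with $Q$ and $\alpha$ with $1-\alpha$, and preserves these hypotheses. By Theorem \ref{regular}, the regular locus is a union of geodesics $J\times\{n\}$, which we call \emph{lines}. Up to parametrization they are trajectories of $X$.

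The local de Rham--Wu theorem \cite{Wu} says that a metric with two complementary orthogonal parallel distributions is locally the product of the metrics of their leaves. So every point of $\hM$ has a neighbourhood isometric to a product $C_P\times C_Q$, with factors tangent to $\im P$ and $\im Q$. Let $R_P$ and $R_Q$ be the curvature tensors of the factors. As $\hD Y=P$, the field $Y$ is a vector field on $C_P$ whose covariant derivative is the identity, and $A=\hg(Y,Y)$ is a function on $C_P$.

The flow of $Y$ is homothetic on $C_P$ and trivial on $C_Q$. It therefore preserves the sets $\{R_P=0\}$ and $\{R_Q=0\}$. So do the flows of $QE$ and of $E=Y+QE$. These two sets are thus the cones over closed subsets $Z_P$ and $Z_Q$ of $M$ which are invariant under the flow of $X=Y-\alpha E$. In particular, \emph{a line which meets $Z_P$ or $Z_Q$ is contained in it}.

\begin{lem}\label{gallot}
The tensor $R_P$ vanishes near every zero of $Y$. If $k\le2$, it vanishes everywhere.
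\end{lem}
{\bf Proof.} We work on $C_P$. Along a geodesic $c$ issued from a zero of $Y$, the field $Y-tc'(t)$ is parallel, hence zero. So $Y=\sum y_i\partial_{y_i}$ in normal coordinates. The equation $\mathcal L_Y\hg=2\hg$ then says that the coefficients of the metric are constant along rays. Being continuous at the origin, they are constant.

Next, $\hD Y=\mathrm{Id}$ gives $R_P(\cdot,\cdot)Y=0$. In dimension at most $2$ this forces $R_P=0$ wherever $Y\ne0$. $\Box$

\begin{lem}\label{ends}
Every line contained in $\{\alpha<1\}$ has a cluster point $p$ with $\alpha(p)=0$. Moreover $Y(p)=0$ or $k\le2$.
\end{lem}
{\bf Proof.} On such a line $\gamma$ we have $\alpha=\cos^2s$ or $\alpha=-\sinh^2s$. So $\alpha\circ\gamma$ and its derivative tend to $0$ at a finite endpoint $b$ of $J$. If $g$ is complete, the geodesic $\gamma$ reaches a point $p=\gamma(b)$. There $\alpha$ and $2X=\varepsilon(\alpha\circ\gamma)'\gamma'$ both vanish, so $Y(p)=0$.

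If $\alpha$ is proper, $\gamma$ has a cluster point $p$ as $s\to b$, and $\alpha(p)=0$. Suppose that $Y(p)\ne0$. Then $d\alpha(p)\neq0$, so there is $c>0$ such that
$$\mathrm{vol}\,\{0<\alpha<\delta\}\geq c\,\delta\qquad\text{for small }\delta>0.$$
On the other hand, Theorem \ref{regular} identifies $\{0<\alpha<1\}$ with $]0,\frac\pi2[\,\times N$, where $N=\alpha^{-1}(\frac12)$ is compact. The projector $\widetilde S$ has rank $k-1$, because $P$ has rank $1$ on $\cA E$. So the volume element is at most $\cos^{k-1}(s)\,ds\,d\mathrm{vol}_h$. Integrating over $\{\cos^2s<\delta\}$ gives
$$\mathrm{vol}\,\{0<\alpha<\delta\}=O(\delta^{k/2}).$$
Hence $k\le2$. $\Box$
\hop
By these two lemmas, every line in $\{\alpha<1\}$ meets $Z_P$, and so lies in $Z_P$. The regular locus is dense, and $P$ and $Q$ play symmetric roles. Therefore
\begin{equation}\label{half}
\{\alpha<1\}\subset Z_P,\qquad \{\alpha>0\}\subset Z_Q .
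\end{equation}

\begin{thm}\label{flat}
If $\alpha$ takes a value in $]0,1[$, then $g$ has constant curvature $1$.
\end{thm}
{\bf Proof.} The vector $Y$ is spacelike where $\alpha>0$. Since $\im P$ is parallel, it contains spacelike vectors at every point. Consider a neighbourhood $C_P\times C_Q$ of a point where $\alpha=0$. The Hessian of $A$ on $C_P$ is $2\hg$, so $A$ has no local maximum. Hence $A(q)>0$ for some $q\in C_P$. By (\ref{half}), $R_Q$ vanishes on $\{q\}\times C_Q$, which means that $C_Q$ is flat.

Thus $Z_Q$ is a neighbourhood of $\alpha^{-1}(0)$. By Lemma \ref{ends} it meets, hence contains, every line in $\{\alpha<0\}$. Together with (\ref{half}) this gives $Z_Q=M$. By symmetry $Z_P=M$, and the cone is flat. $\Box$
\hop
In the remaining case, $M$ being connected, we have $\alpha\le0$ everywhere or $\alpha\geq1$ everywhere. By symmetry it is enough to treat the first possibility. We write the hyperbolic metric of $\HH^k$ in polar coordinates as $ds^2+\sinh^2(s)g_1$, where $g_1$ is the round metric of $S^{k-1}$. The group $O(k)$ acts on $\HH^k$ fixing the origin.

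\begin{thm}\label{hyperbolic}
Assume that $\alpha\le0$. Then $N=\alpha^{-1}(0)$ is a connected submanifold with a non degenerate induced metric $h$. The universal cover of $M$ is $\HH^k\times\widetilde N$, with
$$g=-ds^2-\sinh^2(s)g_1+\cosh^2(s)h,\qquad \alpha=-\sinh^2s .$$
The manifold $M$ is its quotient by the diagonal action of $\pi_1(N)$ defined by a morphism $\varrho:\pi_1(N)\to O(k)$. In particular, if $k=1$, then up to a double cover $M=\R\times N$ and $g=-ds^2+\cosh^2(s)h$.

Conversely, for any connected $(N,h)$ and any $\varrho$, this quotient has a decomposable cone. It is complete if and only if $N$ is complete, and $\alpha$ is proper if and only if $N$ is compact.
\end{thm}
{\bf Proof.} By Lemma \ref{ends}, $A$ attains its maximum $0$. Its Hessian is $2T$, so $\im P$ is negative definite. By (\ref{half}), $R_P=0$, so the bundle $\im P$ is flat. On the cone $C$ over the universal cover $\widetilde M$, it therefore has a parallel orthonormal frame $e_1,\dots,e_k$. Define $x:C\to\R^k$ and $\rho:C\to\R_+^*$ by
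$$Y=\sum x_ie_i,\qquad \rho^2=\hg(QE,QE)=r^2+|x|^2 .$$
Then $A=-|x|^2$. From $\hD Y=P$ we get $e_j\cdot x_i=\delta_{ij}$ and $\ker dx=\im Q$, and $\rho$ is constant along $\im P$. So $C_0=\{x=0\}$ is a submanifold tangent to $\im Q$. It is the cone, with radial coordinate $\rho$, over the preimage $\widetilde N$ of $N$, and in particular $h$ is non degenerate.

For $v\in\R^k$, let $\phi^v_t$ be the flow of the parallel field $\sum v_ie_i$. These flows commute, are isometric, preserve $\rho$, and translate $x$ by $tv$. We claim that $\phi_1^v(q)$ is defined whenever $|x(q)+v|<\rho(q)$. Indeed the trajectory of $q$ is a geodesic, along which $r^2=\rho(q)^2-|x(q)+tv|^2$ stays in a compact subset of $\R_+^*$ for $0\le t\le1$. If $g$ is complete, Lemma \ref{geod} applies. If $\alpha$ is proper, the projection of this geodesic to $\hM$ stays in a compact set, since $\alpha=-|x|^2/r^2$ is bounded along it. Its velocity has constant length in the definite bundle $\im P$, so it stays in a compact subset of $T\hM$, and again the geodesic cannot stop.

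It follows that $(v,q)\mapsto\phi_1^v(q)$ is a diffeomorphism from $\{(v,q)\in\R^k\times C_0:|v|<\rho(q)\}$ onto $C$, with inverse $q\mapsto(x(q),\phi_1^{-x(q)}(q))$. It sends $\partial_{v_i}$ to $e_i$, and maps $TC_0$ isometrically to $\im Q$. Hence
\begin{equation}\label{product}
C=\{|x|<\rho\}\subset\R^k\times\R_+^*\times\widetilde N,\qquad \hg=-|dx|^2+d\rho^2+\rho^2h .
\end{equation}
The hypersurface $\widetilde M$ is $\{\rho^2-|x|^2=1\}=\HH^k\times\widetilde N$. Putting $\rho=\cosh s$ and $|x|=\sinh s$ gives the announced formulas. We also see that $\widetilde N$ is connected and simply connected, so the deck group of $\widetilde M$ is $\pi_1(N)$. A deck transformation preserves $\rho$ and $C_0$, and changes the frame $(e_i)$ by a constant orthogonal matrix. This defines $\varrho$, and shows that the action is diagonal.

Conversely, for any $(N,h)$ and $\varrho$, the cone over $\HH^k\times\widetilde N$ is given by (\ref{product}). The projector onto $\R^k$ is parallel and invariant under $\pi_1(N)$, and its associated function is $\alpha=-\sinh^2s$. On the quotient, which is an $\HH^k$-bundle over $N$, this function is proper exactly when $N$ is compact.

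If $M$ is complete, so is $\widetilde N$, the fixed set of the isometry $x\mapsto-x$ of $\widetilde M$. Suppose that $N$ is complete. By (\ref{product}), a geodesic $[0,b[\,\to C$ consists of a straight line in $\R^k$ and a geodesic of the cone over $\widetilde N$. If $b<\infty$ and $r$ is bounded away from $0$ along it, then so is $\rho\geq r$. By Lemma \ref{geod} both components extend beyond $b$, and the point reached at time $b$ satisfies $\rho^2-|x|^2>0$. By the same lemma, $\widetilde M$ is complete, and so is $M$. $\Box$
\hop
We end by showing that the alternative $k\le2$ cannot be removed from Lemma \ref{ends}. Proposition 4.4 of \cite{Mo} asserts that, when $\alpha$ is proper, the leaf of $\im P$ through any point where $\alpha<1$ and $\alpha\neq0$ contains a zero of $Y$.

\begin{example}\label{misner}
{\rm Endow $\R^4$ with the flat metric $du_1dv_1+du_2dv_2$, and let $P$ be the projector onto the plane $(u_1,v_1)$. Let $M$ be the quotient of
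$$\{u_1v_1+u_2v_2=1,\ u_1>0,\ u_2>0\}$$
by the action $(u_i,v_i)\mapsto(2^{n_i}u_i,2^{-n_i}v_i)$ of $\Z^2$. Its cone is an open subset of the product of two copies of Misner's flat cylinder, and $P$ is parallel on it. We have $\alpha=u_1v_1$, and $(\log u_1,\log u_2,\alpha)$ identifies $M$ with the product of a $2$-torus and $\R$. So $\alpha$ is proper and takes every real value. But $Y=u_1\partial_{u_1}+v_1\partial_{v_1}$ vanishes nowhere. Here $k=2$, and $g$ has constant curvature $1$, in agreement with Theorem \ref{flat}.}
\end{example}

\end{document}
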